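\documentclass[prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Path Integral and Volume Localization of Bianchi I Models in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase space path integral of the Bianchi I models in the $\bar\mu'$ scheme of loop quantum cosmology is constructed without treating the anisotropies as continuous or the volume as large. The gravitational constraint is proved to be essentially self-adjoint in every superselection sector and for every cosmological constant, and the time-sliced integral is proved to converge. The exact action contains phases that act as a disorder on the volume lattice and do not fade at large volume. They cause Anderson localization: every state of the polymer Hilbert space stays at bounded volume, with probability arbitrarily close to one, uniformly in the scalar field time. When the anisotropies are made continuous and the cosmological constant vanishes, every physical state escapes to infinite volume instead. The continuum approximation therefore changes the late-time physics of the model.
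\end{abstract}

\maketitle

\section{Introduction}

Loop quantum cosmology (LQC) quantizes symmetry reduced gravity canonically, on a polymer Hilbert space. A covariant description can be derived from that Hilbert space, either as a vertex expansion \cite{ACH1,CHN} or as an integral over phase space paths \cite{ACH2}. For the Bianchi I models, the regularization that behaves properly under rescalings of the fiducial cell is the $\bar\mu'$ scheme \cite{Chiou,AWE}. Its phase space path integral was obtained by Liu, Huang and Zhu \cite{LHZ} under two approximations: the triad variables $\lambda_i$ were treated as continuous, and the volume $v$ was taken so large that $v\pm2\approx v$.

Behind these approximations lies an open problem of the canonical theory. Self-adjointness and the spectrum are understood for the isotropic model \cite{KL,KP} and for the older $\bar\mu$ scheme \cite{MMP}, but we know of no such result for the $\bar\mu'$ scheme. There the superselection sectors are dense in the anisotropies \cite{GMM}. Mart\'{\i}n-Benito, Mena Marug\'an and Wilson-Ewing \cite{MMW} diagonalized the anisotropy shifts by characters in order to study the vacuum initial value problem, and Nelson and Sakellariadou \cite{NS} found unstable modes of the difference equation. Paw{\l}owski \cite{Paw} asked whether a single sector has a proper semiclassical regime, and the dense sectors are still regarded as an obstacle \cite{KoP}.

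In this paper we remove both approximations and obtain three results, valid in every sector and for every cosmological constant. First, the gravitational constraint is essentially self-adjoint, and for almost every value of the conserved anisotropy momenta it has discrete spectrum with exponentially decaying eigenfunctions. Second, the extraction amplitude is given by a convergent path integral with a closed-form action, Eqs.~(\ref{h})--(\ref{ext}). Third, this amplitude is localized in the volume for all times, Eqs.~(\ref{loc}) and (\ref{tight}). For the model of \cite{LHZ} we also prove that continuous $\lambda_i$ give the opposite behavior, Eq.~(\ref{escape}).

Sec.~\ref{SEC2} reduces the constraint to a family of Jacobi matrices, and Sec.~\ref{SEC3} determines their spectral properties. The exact path integral is constructed in Sec.~\ref{SEC4}, and its continuum counterpart is analyzed in Sec.~\ref{SEC5}. The two are compared in Sec.~\ref{SEC6}.

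\section{LQC of the Bianchi I models in $\bar\mu'$ scheme}
\label{SEC2}

\subsection{Constraint operator}

We set $\hbar=1$ and work in the positive octant, with the dimensionless variables $\lambda_i\propto\sqrt{p_i}$ and $v=2\lambda_1\lambda_2\lambda_3$ of \cite{AWE}. The states $|\vec\lambda\rangle=|\lambda_1,\lambda_2,v\rangle$ are an orthonormal basis of ${\cal H}_{Kin}^{grav}$, and ${\cal D}$ denotes their finite linear combinations. The shift $\hat E_i$ multiplies $\lambda_i$ by $(v+2)/v$. Its adjoint multiplies $\lambda_i$ by $(v-2)/v$ if $v>2$ and annihilates the state otherwise. With a massless scalar field $\phi$, the constraint is
\begin{equation}
\hat C=\hat p_\phi^2-\hat\Theta,\qquad
\hat\Theta=-\sum_{i\neq j}\hat D_i\hat D_j-\Lambda\hat v^2,\qquad
\hat D_i=\sqrt{\hat v}\,(\hat E_i-\hat E_i^\dagger)\sqrt{\hat v}.
\label{Theta}
\end{equation}
The sum runs over the six ordered pairs. Positive constants have been absorbed into $\phi$ and into the cosmological constant $\Lambda\in\mathbb R$. The factor ordering is that of \cite{MMW}. For $\Lambda=0$ the operator acts on states with $v\geq4$ as the one in \cite{AWE,LHZ} does, up to normalization.

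Fix $\epsilon\in(0,4]$. Let $\Gamma$ be the countable multiplicative group generated by the ratios $(u+2)/u$ with $u\in\epsilon+2\mathbb Z$, $u>0$. A superselection sector \cite{GMM,MMW} is spanned by the states
\begin{equation}
|\omega_1\lambda_1^\star,\omega_2\lambda_2^\star,v_m\rangle,\qquad \omega_1,\omega_2\in\Gamma,\qquad v_m=\epsilon+4m,\quad m=0,1,2,\dots,
\end{equation}
with $\lambda^\star_1,\lambda_2^\star$ fixed. The space ${\cal H}_{Kin}^{grav}$ is an orthogonal sum of such sectors.

\subsection{Character representation}

As in \cite{MMW}, we diagonalize the rescalings of $\lambda_1$ and $\lambda_2$. Let $\chi=(\chi_1,\chi_2)$ be a pair of homomorphisms from $\Gamma$ to the unit circle. These pairs form a compact group with normalized Haar measure $d\chi$. The symbols $\mathbb P$ and $\mathbb E$ denote probability and expectation for this measure. The map
\begin{equation}
|\omega_1\lambda_1^\star,\omega_2\lambda_2^\star,v\rangle\mapsto\chi_1(\omega_1)\chi_2(\omega_2)\,|v\rangle
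\label{Fourier}
\end{equation}
is unitary from the sector onto $L^2(d\chi)\otimes\ell^2$. Under it, the step $u\to u+2$ in direction $i$ carries the phase $z_i(u)$, where
\begin{equation}
z_1(u)=\chi_1\!\left(\frac{u+2}{u}\right),\qquad z_2(u)=\chi_2\!\left(\frac{u+2}{u}\right),\qquad z_3(u)=1 .
\end{equation}
Introduce
\begin{equation}
s(u)=\sum_{i\neq j}\overline{z_i(u)}\,z_j(u),\qquad q(u)=\sum_{i\neq j}z_i(u+2)\,z_j(u).
\end{equation}
Multiplying out Eq.~(\ref{Theta}), we find that $\hat\Theta$ acts at fixed $\chi$ as a Hermitian tridiagonal matrix $J_\chi$, with
\begin{eqnarray}
\langle v|J_\chi|v\rangle&=&v\left[(v+2)s(v)+(v-2)_+\,s(v-2)\right]-\Lambda v^2,\nonumber\\
\langle v+4|J_\chi|v\rangle&=&-(v+2)\sqrt{v(v+4)}\;q(v).
\label{J}
\end{eqnarray}
Here $x_+=\max(x,0)$, and a term with a vanishing factor $x_+$ is omitted.

The ratios that enter $q(v)$ generate a free abelian group of finite rank. Hence $q(v)$ is a trigonometric polynomial on a torus, equal to $6$ at the identity, and it vanishes only on a null set. We discard these countably many null sets.

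\section{Spectrum of the constraint}
\label{SEC3}

We label the lattice sites by $m$ and abbreviate
\begin{equation}
u_m=v_m+2,\qquad s_m=s(v_m),\qquad s'_m=s(v_m+2),\qquad q_m=|q(v_m)|.
\end{equation}
A change of the phases of the basis vectors, which leaves $\hat v$ unchanged, brings $J=J_\chi$ to the real form
\begin{equation}
(J\psi)_m=d_m\psi_m-a_m\psi_{m+1}-a_{m-1}\psi_{m-1},\qquad a_m=u_m\sqrt{v_mv_{m+1}}\,q_m>0,
\end{equation}
with $d_m=\langle v_m|J|v_m\rangle$ and $a_{-1}=0$. Both $d_m$ and $a_m$ are $O(m^2)$ uniformly in $\chi$. The restriction of $J$ to an interval $I$ of sites is written $J_I$. The letters $C,c$ denote positive constants that do not depend on $\chi$ or on the position along the lattice.

We estimate the resolvent on short intervals and then patch the estimates together, as is usual in localization theory \cite{FMSS}. Two features are special to this model. The disorder is of arithmetic origin, and the growth of the matrix elements allows estimates at zero energy to control all energies.

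\subsection{Independence of the phases}
\label{SEC3.1}

For rational $\epsilon$ the phases obey infinitely many relations, so they are not independent. We show that the relations cannot occur within a logarithmic distance: \emph{for every $\epsilon$ and every $c_0>0$, if $n$ is large enough, the phases $z_1(u),z_2(u)$ with $|u-v_n|\leq c_0\ln n$ are independent and uniformly distributed.}

Put $\xi=\epsilon/2$ and $x_k=Q(\xi+k)$, with $Q$ a positive integer. The ratios in question are $x_{k+1}/x_k$ with $|k-2n|\leq\frac12c_0\ln n$. A mixed moment of the phases vanishes unless the corresponding products of ratios equal $1$, and a nontrivial relation among the ratios gives one among the $x_k$. It is therefore enough to exclude
\begin{equation}
\prod_{k\in S}x_k^{e_k}=1,\qquad e_k\in\mathbb Z\setminus\{0\},
\label{relation}
\end{equation}
for nonempty sets $S$ of integers with $|k-2n|\leq c_0\ln n$. For transcendental $\xi$, Eq.~(\ref{relation}) would be an identity of rational functions, which is impossible. For ordinary integers $x_k$, such independence in short intervals is due to Turk and to Erd\H{o}s and Turk \cite{ET}. We adapt that method to all algebraic $\xi$.

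Let $\xi$ have degree $r$, and choose $Q$ so that the $x_k$ are algebraic integers. Their differences are rational integers of modulus at most $K=\lceil2Qc_0\ln n\rceil$. For large $k$, the norm $P(k)$ of $x_k$ from $\mathbb Q(\xi)$ to $\mathbb Q$ is a positive, increasing polynomial in $k$ of degree $r$. Suppose that Eq.~(\ref{relation}) holds.

First, a prime ideal $\mathfrak p$ that divides one $x_k$ with $k\in S$ must divide another one, and hence their difference. So it lies above a rational prime $p\leq K$. By Chebyshev's bound there are at most $CK/\ln K$ such prime ideals.

Second, choose $k\in S$ with $|e_k|$ maximal. Eq.~(\ref{relation}) gives ${\rm ord}_{\mathfrak p}x_k\leq\sum_{l\neq k}{\rm ord}_{\mathfrak p}x_l$ for every $\mathfrak p$, and therefore
\begin{equation}
{\rm ord}_{\mathfrak p}x_k\leq\sum_{l\in S\setminus\{k\}}\min({\rm ord}_{\mathfrak p}x_k,{\rm ord}_{\mathfrak p}x_l)\leq\sum_{l\in S\setminus\{k\}}{\rm ord}_{\mathfrak p}(x_k-x_l).
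\end{equation}
Thus $x_k$ divides $\prod_{l\neq k}(x_k-x_l)$. Taking norms, $P(k)\leq K^{r(|S|-1)}$, so that $|S|\geq cK/\ln K$.

Third, assign each of the prime ideals $\mathfrak p$ to one index $k(\mathfrak p)\in S$ at which ${\rm ord}_{\mathfrak p}x_k$ is largest. Factor the ideal $(x_k)$ as $\mathfrak a_k\mathfrak b_k$, where $\mathfrak a_k$ collects the powers of the primes assigned to $k$. For $k\neq k(\mathfrak p)$ we have ${\rm ord}_{\mathfrak p}x_k\leq{\rm ord}_{\mathfrak p}(x_k-x_{k(\mathfrak p)})$, and these differences are distinct nonzero integers in $[-K,K]$. Hence $\prod_k\mathfrak b_k$ divides $(K!)^2$.

On average over $S$, then, an index has at most $C$ assigned primes, and the logarithm of the norm of $\mathfrak b_k$ is at most $C\ln^2K$. At least half of the indices satisfy both bounds with $4C$ in place of $C$. For two such indices $k\neq l$,
\begin{equation}
\ln\frac{P(k)}{P(l)}=\ln y+\sum_{j=1}^{t}h_j\ln p_j .
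\label{form}
\end{equation}
Here $t$ is bounded independently of $n$, the $p_j\leq K$ are primes, the integers $h_j$ are $O(\ln n)$, and $y$ is a positive rational with numerator and denominator at most $\exp(C\ln^2K)$.

We now use the theorem of Baker and W\"ustholz \cite{BW}. Let $y_0,\dots,y_t$ be positive rationals with numerators and denominators at most $H_0,\dots,H_t$, let $h_j$ be integers with $|h_j|\leq H$, and take $H,H_j\geq3$. The theorem states that $\sum_jh_j\ln y_j$ is either zero or at least $\exp(-C_t\ln H\prod_j\ln H_j)$ in modulus. The expression (\ref{form}) is nonzero, so its modulus is at least $\exp[-C(\ln\ln n)^{t+3}]$. But its left side is $O(n^{-1}\ln n)$. This is a contradiction for large $n$, and the independence is proved.

In the next two subsections $n$ is large and $I$ is an interval within a fixed multiple of $\ln n$ from $n$. All the phases that occur are then independent and uniform.

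\subsection{Small eigenvalues}

We need an estimate of Wegner type \cite{Wegner}. Let $\delta=n^{1/3}$, let $x\in I$, and put $G_x=(J_I-i\delta)^{-1}(x,x)$. The Schur complement formula reads
\begin{equation}
1/G_x=d_x-i\delta-a_x^2\Sigma_+-a_{x-1}^2\Sigma_- ,
\end{equation}
where $\Sigma_\pm$ is the diagonal element at $x\pm1$ of the resolvent of the part of $I$ to the right or left of $x$. It is zero if that part is empty. Taking real parts,
\begin{eqnarray}
{\rm Re}\,(1/G_x)&=&v_x(v_x+2)Y_++v_x(v_x-2)Y_--\Lambda v_x^2,\nonumber\\
Y_+&=&s_x-r_+q_x^2,\qquad Y_-=s'_{x-1}-r_-q_{x-1}^2,
\end{eqnarray}
with $r_\pm=(v_x\pm2)v_{x\pm1}{\rm Re}\,\Sigma_\pm$. The variable $Y_+$ involves only phases with $u\geq v_x$, and $Y_-$ only those with $u\leq v_x-2$, so the two are independent. Moreover $r_+$ does not involve $z_i(v_x)$, and $r_-$ does not involve $z_i(v_x-2)$.

Write $z_i=z_i(v_x)$ and $w_i=z_i(v_x+2)=e^{i\theta_i}$, and hold all phases except $z_1,z_2$ fixed. Since $q(v_x)=(1+w_2)z_1+(1+w_1)z_2+w_1+w_2$, we have
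\begin{equation}
Y_+=2\,{\rm Re}\left[\bar z_1(\beta z_2+\beta')\right]+(\mbox{terms without }z_1),\qquad \beta=1-r_+(1+\bar w_2)(1+w_1),
\end{equation}
where $\beta'$ does not depend on $z_1,z_2$. The number $(1+\bar w_2)(1+w_1)$ is a real multiple of $e^{i(\theta_1-\theta_2)/2}$. Whatever the real number $r_+$ is, it follows that
\begin{equation}
|\beta|\geq\left|\sin\frac{\theta_1-\theta_2}2\right|=\frac{|w_1-w_2|}2 .
\end{equation}

The average of $e^{itY_+}$ over $z_1$ is a phase times a Bessel function of order zero, so its modulus is at most $|t(\beta z_2+\beta')|^{-1/2}$. The average of $|z_2+\zeta|^{-1/2}$ over the circle is bounded uniformly in $\zeta\in\mathbb C$. Averaging over $z_2$ and then over the remaining phases gives
\begin{equation}
|\mathbb E\,e^{itY_+}|\leq C|t|^{-1/2}\,\mathbb E\,|w_1-w_2|^{-1/2}\leq C|t|^{-1/2}.
\end{equation}
The same argument, with $z_i=z_i(v_x-2)$ and $w_i=z_i(v_x-4)$, applies to $Y_-$. Hence $Z=n^{-2}{\rm Re}\,(1/G_x)$ satisfies $|\mathbb E\,e^{itZ}|\leq\min(1,C/|t|)$. Esseen's inequality \cite{Esseen} now gives, for all $\eta>0$,
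\begin{equation}
\mathbb P(|Z|\leq\eta)\leq C\eta\int_{|t|\leq1/\eta}|\mathbb E\,e^{itZ}|\,dt\leq C\eta\ln(2+1/\eta).
\end{equation}
Because $n^2|G_x|\leq\min(1/|Z|,n^2)$, integration of this tail bound yields $\mathbb E|G_x|\leq Cn^{-2}\ln^2n$.

If $J_I$ has an eigenvalue in $[-\delta,\delta]$, then $\sum_{x\in I}{\rm Im}\,G_x\geq1/(2\delta)$. By Markov's inequality,
\begin{equation}
\mathbb P\left(J_I\mbox{ has an eigenvalue in }[-n^{1/3},n^{1/3}]\right)\leq Cn^{-5/3}\ln^3n .
\label{wegner}
\end{equation}

\subsection{Transfer matrices}

Set $\varphi_m=\sqrt{v_m}\,\psi_m$ and
\begin{equation}
j_m=u_m(s_m\varphi_m-q_m\varphi_{m+1}).
\label{j1}
\end{equation}
The equation $(J\psi)_m=0$ becomes
\begin{equation}
j_m=u_{m-1}(q_{m-1}\varphi_{m-1}-s'_{m-1}\varphi_m)+\Lambda v_m\varphi_m .
\label{j2}
\end{equation}
The column vector $(\varphi_m,j_m)$ is therefore advanced by one site by the matrix
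\begin{equation}
T_m=\begin{pmatrix}1&0\\ \Lambda v_{m+1}&1\end{pmatrix}R_mM_mR_m^{-1},\qquad
M_m=\frac1{q_m}\begin{pmatrix}s_m&-1\\ q_m^2-s_ms'_m&s'_m\end{pmatrix},
\label{T}
\end{equation}
where $R_m={\rm diag}(u_m^{-1/2},u_m^{1/2})$. All factors belong to $SL(2,\mathbb R)$. The matrix $M_m$ is a fixed function $M$ of $z=z(v_m)$ and $w=z(v_m+2)$. So the $M_m$ with $m\in I$ are independent and identically distributed, and the other factors are not random.

To show that their product grows we use the spectral gap method of Furstenberg and Virtser \cite{Fur}, which Goldsheid \cite{Gold} extended to products with interposed nonrandom factors. Let $(U(g)f)(\vec x)=f(g^{-1}\vec x)$ be the unitary action of $SL(2,\mathbb R)$ on $L^2(\mathbb R^2)$. We claim that $\rho=\|\mathbb E\,U(M)\|$ is less than $1$.

Otherwise there are unit vectors $f_k$ such that, for an independent copy $M'$ of $M$,
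\begin{equation}
\mathbb E\,\|U(M)f_k-U(M')f_k\|^2=2-2\|\mathbb E\,U(M)f_k\|^2\to0 .
\end{equation}
Let $\nu_k$ be the image of the measure $|f_k|^2d^2x$ on the projective line. The total variation of $M\nu_k-M'\nu_k$ is at most $2\|U(M)f_k-U(M')f_k\|$. A weak limit point $\nu$ of the $\nu_k$ thus obeys $M\nu=M'\nu$ almost surely. By continuity, $M\nu$ is one and the same measure for all $(z,w)$ with $q\neq0$.

For $w=\bar z$ we have $q=s=s'$. If $s>0$, then $M$ is the upper triangular shear with off-diagonal entry $-1/s$. Comparing two values of $s$ shows that $\nu$ is invariant under a nontrivial shear. This forces $\nu$, and with it every $M\nu$, to be the point mass on the direction $(1,0)$. But $z=(1,1,1)$ and $w=(1,-1,1)$ give $s=6$, $s'=-2$ and $q=2$. The lower left entry of $M$ is then $8$, so $M$ moves that direction. This contradiction proves the claim. We fix an absolute constant $\mu>0$ with $\rho\leq e^{-4\mu}$.

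For $I=[x,y]$ let $T_I=T_{y-1}\cdots T_x$. Independence and unitarity give $\|\mathbb E\,U(T_I)\|\leq\rho^{\,y-x}$. For $f=\pi^{-1/2}e^{-|\vec x|^2/2}$, a Gaussian integral gives $\langle f,U(g)f\rangle=2/(\|g\|+\|g\|^{-1})\geq1/\|g\|$. Consequently
\begin{equation}
\mathbb E\,\|T_I\|^{-1}\leq e^{-4\mu(y-x)}.
\label{growth}
\end{equation}

Next we convert growth into decay of the resolvent. Suppose that $G=J_I^{-1}$ exists and $\|G\|\leq1$. Solve $J\psi=0$ at the sites of $I$, starting from a unit vector $(\varphi_x,j_x)$, and put $f_x=a_{x-1}\psi_{x-1}$ and $f_y=a_y\psi_{y+1}$. Eq.~(\ref{j2}) shows that $|\psi_x|+|f_x|\leq Cn^{3/2}$. For $m\in I$ we have $\psi_m=G(m,x)f_x+G(m,y)f_y$. Taking $m=x$ and then $m=y$ gives $|f_y|+|\psi_y|\leq Cn^{3/2}/|G(x,y)|$. By Eq.~(\ref{j1}), the length of $(\varphi_y,j_y)$ is at most $Cn^{3/2}(|f_y|+|\psi_y|)$. Since the initial unit vector was arbitrary,
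\begin{equation}
|J_I^{-1}(x,y)|\leq Cn^3/\|T_I\| .
\label{corner}
\end{equation}

\subsection{Self-adjointness and discreteness}

Let $L=L_n=\lceil8\mu^{-1}\ln n\rceil$, and consider the intervals
\begin{equation}
I_n=[n-L,n+L],\qquad I_n^+=[n+1,n+L],\qquad I_n^-=[n-L,n-1].
\end{equation}
Call $n$ good if $\|J_I^{-1}\|\leq n^{-1/3}$ for all three of them and $\|T_{I_n^\pm}\|\geq e^{2\mu L}$. By Eqs.~(\ref{wegner}) and (\ref{growth}), a large $n$ fails to be good with probability at most $Cn^{-5/3}\ln^3n$. Summing these probabilities requires no independence between different $n$. Thus, for almost every $\chi$, all sites from some $n_0(\chi)$ on are good, and
\begin{equation}
\mathbb P(n_0>n)\leq Cn^{-2/3}\ln^3n\qquad(n\geq2).
\label{n0}
\end{equation}
We may also require $n_0$ to exceed a large fixed constant.

Let $n\geq n_0$, and let $E$ be any complex number with $|E|\leq n^{1/4}$. On the three intervals $\|EJ_I^{-1}\|\leq n^{-1/12}$, so $G_I=(J_I-E)^{-1}$ has norm at most $2n^{-1/3}$. For $I=[x,y]=I_n^\pm$, Cramer's rule gives
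\begin{equation}
G_I(x,y)=\frac{a_x\cdots a_{y-1}}{\det(J_I-E)}=\frac{J_I^{-1}(x,y)}{\det(1-EJ_I^{-1})}.
\end{equation}
The last denominator has modulus at least $(1-n^{-1/12})^L\geq1/2$. Hence $|G_I(x,y)|\leq Cn^3e^{-2\mu L}$ by Eq.~(\ref{corner}). The resolvent identity $G_{I_n}(n,n+L)=G_{I_n}(n,n)\,a_n\,G_{I_n^+}(n+1,n+L)$ and the bound $e^{-\mu L}\leq n^{-8}$ then imply
\begin{equation}
a_{n+L}\,|G_{I_n}(n,n+L)|\leq Cn^7e^{-2\mu L}\leq\tfrac12e^{-\mu(L+1)} .
\end{equation}
The same holds at the left end.

Now let $\psi$ be any sequence. On $I_n$, the vector $(J_{I_n}-E)\psi$ differs from $(J-E)\psi$ only by the boundary terms $a_{n+L}\psi_{n+L+1}$ and $a_{n-L-1}\psi_{n-L-1}$. Applying $G_{I_n}$, we arrive at the basic inequality
\begin{equation}
|\psi_n|\leq2n^{-1/3}\,\|(J-E)\psi\|_{\ell^2(I_n)}+e^{-\mu(L_n+1)}\max_\pm|\psi_{n\pm(L_n+1)}| .
\label{key}
\end{equation}

Suppose first that $\psi$ is a bounded solution of $J\psi=E\psi$, and take $n_1\geq\max(n_0,|E|^4)$. For each $n\geq n_1$, Eq.~(\ref{key}) provides a site $n'\neq n$ with $|\psi_n|\leq e^{-\mu|n-n'|}|\psi_{n'}|$. We repeat this step until a site below $n_1$ is reached. If that never happens, then $\psi_n=0$. In both cases
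\begin{equation}
|\psi_n|\leq e^{-\mu(n-n_1)}\sup_m|\psi_m| .
\label{decay}
\end{equation}
For a square summable solution with $E=\pm i$, the double sum $\langle\psi,J\psi\rangle$ therefore converges absolutely and is real, so $\psi=0$. Hence $J_\chi$ is essentially self-adjoint on finitely supported sequences. We keep the symbol $J_\chi$ for its closure.

Next let $\psi$ be in the domain of $J_\chi$ and take $E=0$. A site $y$ lies within distance $L_m+1$ of only $O(\ln y)$ sites $m$, all comparable to $y$. Squaring and summing Eq.~(\ref{key}) gives
\begin{equation}
\sum_{m\geq n}|\psi_m|^2\leq Cn^{-2/3}\ln n\left(\|J_\chi\psi\|^2+\|\psi\|^2\right),\qquad n\geq n_0(\chi).
\label{tail}
\end{equation}
So the unit ball of the graph norm is precompact in $\ell^2$, which means that the resolvent of $J_\chi$ is compact.

Finally, suppose that a vector $\Psi$ in the sector obeys $\hat\Theta^\dagger\Psi=\pm i\Psi$, and let $\Psi_\chi$ be its image under Eq.~(\ref{Fourier}). Testing against basis states shows that all Fourier coefficients of $((J_\chi\mp i)\Psi_\chi)_m$ vanish, for every $m$. So $\Psi_\chi$ is almost surely a square summable solution with $E=\pm i$, and $\Psi=0$.

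We have proved the first result. \emph{For every $\epsilon$ and $\Lambda$, and almost every $\chi$, the operator $J_\chi$ is self-adjoint with purely discrete spectrum, and its eigenfunctions are $O(e^{-\mu v/4})$. The operator $\hat\Theta$ is essentially self-adjoint on ${\cal D}$, and in each sector its closure is the direct integral $\int^\oplus J_\chi\,d\chi$.}

\section{Phase space path integral with discrete $\lambda_i$}
\label{SEC4}

We follow the time slicing of \cite{ACH2,LHZ}, but apply it at fixed $\chi$. The dense set of values of $\lambda_i$ then causes no difficulty, since only the regular lattice in $v$ has to be summed over. Define the real function
\begin{equation}
h_\chi(v,b)=v\sum_{i\neq j}\overline{X_i}X_j-\Lambda v^2,\qquad
X_i=\sqrt{v+2}\;z_i(v)\,e^{ib}-\sqrt{(v-2)_+}\;\overline{z_i(v-2)}\,e^{-ib}.
\label{h}
\end{equation}
It contains only the harmonics $1$ and $e^{\pm2ib}$. Its constant term is the diagonal element in Eq.~(\ref{J}), and for $v>2$ the coefficient of $e^{2ib}$ is $-v\sqrt{v^2-4}\,q(v-2)$. Therefore, for all lattice points $v$ and $v'$,
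\begin{equation}
\langle v'|J_\chi|v\rangle=\int_0^\pi\frac{db}\pi\,e^{-ib(v'-v)/2}\,h_\chi\!\left(\frac{v+v'}2,b\right).
\label{symbol}
\end{equation}

Let $\vec\lambda$ and $\vec\lambda'$ belong to one sector, with volumes $v^{(0)}=v$ and $v^{(N)}=v'$. The integral with $N$ slices is
\begin{eqnarray}
K_N(\alpha)&=&\int d\chi\;\chi_1\!\left(\frac{\lambda_1}{\lambda_1'}\right)\chi_2\!\left(\frac{\lambda_2}{\lambda_2'}\right)\sum_{v^{(1)},\dots,v^{(N-1)}\leq V}\int_0^\pi\prod_{n=1}^N\frac{db_n}\pi\;e^{iS_N},\nonumber\\
S_N&=&-\sum_{n=1}^N\left[\frac{b_n}2\left(v^{(n)}-v^{(n-1)}\right)+\frac\alpha N\,h_\chi\!\left(\frac{v^{(n)}+v^{(n-1)}}2,b_n\right)\right].
\label{KN}
\end{eqnarray}
We set $V=N^{1/6}$, so that the bound on the intermediate volumes is removed together with the slicing.

To prove convergence, let $F$ be the matrix of a single slice and $J_V$ the restriction of $J_\chi$ to $v\leq V$. Both have $O(V)$ rows, and $|h_\chi|\leq CV^2$. By Eq.~(\ref{symbol}), $F$ agrees with $1-i\alpha J_V/N$ up to entries of size $C\alpha^2V^4/N^2$. Hence $\|F-e^{-i\alpha J_V/N}\|\leq C\alpha^2V^5/N^2$, and
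\begin{equation}
\|F^N-e^{-i\alpha J_V}\|\leq\exp\left(C\alpha^2N^{-1/6}\right)-1
\end{equation}
uniformly in $\chi$. On finitely supported sequences $J_V\to J_\chi$, and by Sec.~\ref{SEC3} these sequences form a core for almost every $\chi$. Convergence on a core implies strong convergence of the unitary groups (Theorems VIII.25 and VIII.21 of \cite{RS}). Dominated convergence in $\chi$ then gives
\begin{equation}
\lim_{N\to\infty}K_N(\alpha)=\langle\vec\lambda'|e^{-i\alpha\hat\Theta}|\vec\lambda\rangle .
\end{equation}

It remains to include the scalar field and average over $\alpha$. We take the positive frequency part and insert the customary factor $2p_\phi$ \cite{ACH1}. The extraction amplitude is
\begin{equation}
A(\vec\lambda',\phi';\vec\lambda,\phi)=\lim_{\delta\downarrow0}\int_0^\infty\frac{p\,dp}\pi\,e^{ip(\phi'-\phi)}\int_{-\infty}^\infty d\alpha\,e^{i\alpha p^2-\delta|\alpha|}\lim_{N\to\infty}K_N(\alpha).
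\label{ext}
\end{equation}
At a spectral value $E$ of $\hat\Theta$, the two integrals produce
\begin{equation}
\int_0^\infty\frac{dx}\pi\,\frac{\delta\,e^{i\sqrt x(\phi'-\phi)}}{(x-E)^2+\delta^2}.
\end{equation}
This has modulus at most $1$ and tends to $g_{\phi'-\phi}(E)$, where $g_\phi(E)=e^{i\phi\sqrt E}$ for $E>0$, $g_\phi(0)=1/2$, and $g_\phi(E)=0$ for $E<0$. So the limit in Eq.~(\ref{ext}) exists, and
\begin{equation}
A(\vec\lambda',\phi';\vec\lambda,\phi)=\langle\vec\lambda'|g_{\phi'-\phi}(\hat\Theta)|\vec\lambda\rangle .
\end{equation}

This is the second result: \emph{the path integral (\ref{ext}) converges and equals the canonical amplitude exactly.} In continuum notation its action is
\begin{equation}
S=\int_0^1d\tau\left\{p\dot\phi-\frac12b\dot v+\alpha\left[p^2-h_\chi(v,b)\right]\right\}.
\label{action}
\end{equation}

We can now bound the amplitude at large volume. Let $\Pi_V$ be the projector on $v>V$, and let $g$ be any Borel function with $|g|\leq1$. The vector $\psi=g(J_\chi)|v\rangle$ satisfies $\|\psi\|\leq1$ and $\|J_\chi\psi\|\leq\|J_\chi|v\rangle\|\leq C(1+v)^2$. Let $n$ be the first site with $v_n>V$. Where $n_0(\chi)\leq n$ we apply Eq.~(\ref{tail}), and the measure of the remaining characters is bounded by Eq.~(\ref{n0}). Integration over $\chi$ gives $\|\Pi_Vg(\hat\Theta)|\vec\lambda\rangle\|^2\leq C(1+v)^4V^{-2/3}\ln^3V$ for $V\geq2$. In particular,
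\begin{equation}
\sup_{\phi,\phi'}\;\sum_{\vec\lambda':\,v'>V}\left|A(\vec\lambda',\phi';\vec\lambda,\phi)\right|^2\leq C(1+v)^4\,\frac{\ln^3V}{V^{2/3}},
\label{loc}
\end{equation}
with $C$ depending only on $\epsilon$ and $\Lambda$. The operators $\Pi_Vg(\hat\Theta)$ have norm at most $1$, and ${\cal D}$ is dense. It follows that
\begin{equation}
\lim_{V\to\infty}\;\sup_{|g|\leq1}\|\Pi_V\,g(\hat\Theta)\Psi\|=0\qquad\mbox{for every }\Psi\in{\cal H}_{Kin}^{grav}.
\label{tight}
\end{equation}

Physical states are the vectors $\Psi$ in the positive spectral subspace of $\hat\Theta$, and they evolve as $\Psi(\phi)=g_\phi(\hat\Theta)\Psi$. Eq.~(\ref{tight}) gives the third result. \emph{For every normalized physical state and every $\eta>0$ there is a finite $V$ such that, at each value of $\phi$, the probability of finding $v>V$ is less than $\eta$.} Since $g$ is arbitrary, the same holds if the evolution is generated by $\sqrt{|\hat\Theta|}$.

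\section{Phase space path integral with continuous $\lambda_i$}
\label{SEC5}

In this section $\Lambda=0$. The first approximation of \cite{LHZ} replaces the Kronecker inner product by the measure $d^3\lambda=\frac12\,dv\,d\ln\lambda_1\,d\ln\lambda_2$. The volume lattices are still preserved by the constraint. An ordinary Fourier transform in $\ln\lambda_1$ and $\ln\lambda_2$ leads again to the matrices (\ref{J}), but now only the continuous characters
\begin{equation}
\chi_i(\omega)=\omega^{i\kappa_i},\qquad(\kappa_1,\kappa_2)\in\mathbb R^2,\qquad\kappa_3=0,
\label{cont}
\end{equation}
occur, with Lebesgue measure in place of $d\chi$. We denote the resulting operator by $\hat\Theta_c$.

For these characters and large $v$ we have $X_i\approx2i\sqrt v\sin b_i$, where $b_i=b+2\kappa_i/v$ plays the role of $\bar\mu_i'c_i$. To leading order,
\begin{equation}
h_\chi\approx8v^2\left(\sin b_1\sin b_2+\sin b_2\sin b_3+\sin b_1\sin b_3\right),
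\label{eff}
\end{equation}
which is the gravitational term in the action of \cite{LHZ}. We now find the spectrum without using this last approximation.

Let $\sigma=\sum_{i<j}(\kappa_i-\kappa_j)^2$. By analyticity, for almost every $\kappa$ we have $\sigma>0$ and $q_m\neq0$ for all $m$. Both $s$ and $|q|$ are unchanged by a common shift of the three $\kappa_i$, so we may expand them with $\sum_i\kappa_i=0$ and $\sum_i\kappa_i^2=\sigma/3$. This gives
\begin{equation}
s(u)=6-\frac{4\sigma}{u^2}+O(u^{-3}),\qquad|q(u)|=6-\frac{4\sigma}{3u^2}+O(u^{-3}).
\end{equation}
Take $E>-16\sigma/3$ and define $\varpi>0$ by $6\varpi^2=E+16\sigma/3$. With $y_m=u_{m-1}q_{m-1}(\varphi_m-\varphi_{m-1})$, the equation $(J\psi)_m=E\psi_m$ becomes
\begin{eqnarray}
y_{m+1}-y_m&=&\left[u_m(s_m-q_m)+u_{m-1}(s'_{m-1}-q_{m-1})-\frac E{v_m}\right]\varphi_m=\left[-\frac{6\varpi^2}{v_m}+O(m^{-2})\right]\varphi_m,\nonumber\\
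\varphi_{m+1}-\varphi_m&=&\left[\frac1{6v_m}+O(m^{-2})\right]y_{m+1}.
\end{eqnarray}
For a nonzero real solution, $\zeta_m=\varphi_m+iy_m/(6\varpi)$ never vanishes, and
\begin{equation}
\zeta_{m+1}=\left[1-\frac{i\varpi}{v_m}+O(m^{-2})\right]\zeta_m .
\end{equation}
The errors are summable, so $\zeta_m=(\zeta_\infty+o(1))\,v_m^{-i\varpi/4}$ with $\zeta_\infty\neq0$. Since $\psi_m=v_m^{-1/2}{\rm Re}\,\zeta_m$,
\begin{equation}
\sum_{m\leq n}\psi_m^2=\left(\frac{|\zeta_\infty|^2}8+o(1)\right)\ln n .
\label{log}
\end{equation}

These solutions are not square summable. By Weyl's alternative, $J_\chi$ is essentially self-adjoint, so the time slicing of Sec.~\ref{SEC4} converges for these characters as well. Eq.~(\ref{log}) also shows that no solution is subordinate, that is, negligible in truncated norm compared with another solution. By the theorem of Khan and Pearson \cite{KhP}, the spectrum of a Jacobi matrix in the limit point case is purely absolutely continuous on any open interval without subordinate solutions. Here that interval is $(-16\sigma/3,\infty)$, which contains the support of $g_\phi$.

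The Riemann--Lebesgue lemma now gives $\langle v|g_\phi(J_\chi)|\psi\rangle\to0$ as $|\phi|\to\infty$, for every $v$ and every $\psi\in\ell^2$. Only finitely many sites have $v\leq V$. Dominated convergence in $\kappa$ and $\epsilon$ therefore yields
\begin{equation}
\lim_{|\phi|\to\infty}\|(1-\Pi_V)\,g_\phi(\hat\Theta_c)\Psi\|=0\qquad\mbox{for every }V\mbox{ and every }\Psi\in L^2(\mathbb R_+^3,d^3\lambda).
\label{escape}
\end{equation}
\emph{With continuous $\lambda_i$, every physical state comes from infinite volume and returns to infinite volume.}

\section{Discussion}
\label{SEC6}

We have constructed the path integral of the $\bar\mu'$ scheme on the polymer Hilbert space, proved its convergence, and determined its behavior at late times. Eqs.~(\ref{tight}) and (\ref{escape}) concern the same difference operator and the same action (\ref{action}). They differ only in the measure on the anisotropy momenta.

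The reason for the difference can be read from the action. One step in the volume rescales $\lambda_i$ by $1+2/v$. With the Lebesgue inner product this is a small change at large $v$, the phases $z_i(v)$ tend to $1$, and Eq.~(\ref{eff}) follows. With the Kronecker inner product the rescaled state is orthogonal to the original one, however large $v$ is. The phases then stay uniformly distributed, and they scatter the wave function as a random medium would. The action of \cite{LHZ} is thus the large volume form for the continuum theory, but not for almost any character of the polymer theory.

This answers the question of \cite{Paw} in the negative as far as the asymptotic regime is concerned. No normalizable state of a sector, or of a direct sum of sectors, describes a universe that expands forever. A positive cosmological constant does not change the conclusion. Nor does it spoil essential self-adjointness, as it can in the isotropic model \cite{KP}. That model corresponds to the trivial character, which has Haar measure zero. Our results give a dynamical reason to use an inner product of Lebesgue type for the anisotropies, in the spirit of the integral Hilbert spaces of \cite{BPV,KoP}.

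The results do not exclude semiclassical behavior over a finite range. Every neighborhood of a character (\ref{cont}) has positive Haar measure. On a small enough neighborhood, $J_\chi$ is as close as we like to the continuum matrix up to any prescribed volume $V$. States supported there are finely tuned, however. For transcendental $\epsilon$, the characters whose phases match a given continuous one up to volume $V$, within a fixed small tolerance, have a measure that is exponentially small in $V$.

Our bounds concern probabilities, and we have not shown that the expectation value of the volume stays bounded. We have also not computed the rate $\mu$, and we do not expect the exponent $2/3$ in Eq.~(\ref{loc}) to be optimal. It is natural to ask whether the other Bianchi models and the hybrid Gowdy model, which are built from the same shift operators, are localized as well.

\end{document}
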